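\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=0.8cm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\contr}{\Lambda_{\omega_B}}
\newcommand{\grad}{\nabla^{1,0}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
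\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal symplectic connections in a normal frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McCarthy's theorem that an isotrivial fibration with cscK fibres and no continuous relative automorphisms carries an optimal symplectic connection exactly when its principal bundle carries a Hermite--Einstein connection. In a normal frame, all the curvatures involved are read off from the Hessian of one local potential in the base directions. The proof requires neither the uniqueness theorem for cscK metrics nor the construction of coupling forms.
\end{abstract}

\maketitle

\section{Introduction}

When the fibres of a holomorphic fibration $\pi:(X,H)\to(B,L)$ have automorphisms, a choice of constant scalar curvature K\"ahler (cscK) metric on each of them is far from unique. Dervan and Sektnan \cite{DS1} proposed to fix the choice by the equation
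\begin{equation}\label{eq:osc}
p(\Delta_\calV\contr\mu^*F_\calH+\contr\rho_\calH)=0
\end{equation}
for a relatively cscK form $\omega_X\in c_1(H)$, whose solutions they called optimal symplectic connections. They showed that it becomes the Hermite--Einstein equation on projective bundles and on bundles of coadjoint orbits.

McCarthy extended this to an arbitrary cscK fibre. Let $(Y,H_Y)$ be a polarised manifold with a cscK metric $\omega_Y\in c_1(H_Y)$, and let $G=\Aut_0(Y,H_Y)$ be the identity component of the group of automorphisms of $Y$ lifting to $H_Y$. This group is reductive. Write $\Aut_0(\pi)$ for the group of those $g\in\Aut_0(X,H)$ with $\pi\circ g=\pi$, and fix a K\"ahler metric $\omega_B\in c_1(L)$.

\begin{theorem}[{\cite[Thm.~1.1]{McC}}]\label{thm:main}
Let $P\to(B,L)$ be a holomorphic principal $G$-bundle, and let $\pi:(X,H)\to(B,L)$ be the associated fibration with fibre $(Y,H_Y)$. Assume that $\Aut_0(\pi)$ is trivial. Then $c_1(H)$ contains an optimal symplectic connection if and only if $P$ has a Hermite--Einstein connection.
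\end{theorem}

By the Hitchin--Kobayashi correspondence \cite{RS,AB}, both conditions are then equivalent to the polystability of $P$. The purpose of this article is to give a simpler proof of Theorem~\ref{thm:main}. We obtain it from the following version, in which automorphisms are allowed.

\begin{theorem}\label{thm:general}
With no assumption on $\Aut_0(\pi)$, the class $c_1(H)$ contains an optimal symplectic connection if and only if $P$ has a Hermitian structure whose Chern connection $A$ satisfies $\contr F_A=0$.
\end{theorem}

There are two steps. Write a relatively cscK form locally as $\omega_Y+\ddb\varphi$. Differentiating the cscK equation along the base shows that $A=\sum\grad(\partial_j\varphi)\,dz^j$ is a Chern connection on $P$. Then, in a holomorphic frame in which $A$ vanishes at a given point, the curvature $\contr F_A$ is the fibre gradient of $\sum\partial_j\partial_{\bar j}\varphi$ (times $i$), while each of the two terms in \eqref{eq:osc} is the fibre Laplacian of the same function.

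For comparison, the proof in \cite{McC} (see also \cite[Ch.~7]{McCthesis}) finds the Hermitian structure by appealing to the uniqueness of cscK metrics modulo automorphisms, a deep theorem of Berman and Berndtsson \cite{BB}. It builds $\omega_X$ by Weinstein's coupling construction, repeats the construction with a formal moment map for the Ricci form, and compares the outcome with $\rho$ through a lemma of \cite{DS1}. In the converse direction it uses uniqueness again, to recognise a given solution as a coupling form. None of these steps is needed here. About cscK metrics we use only the linearisation of the scalar curvature and the classical description of their isometry groups.

Several ideas are borrowed. The interpretation of a symplectic connection as a connection on $P$, the equality of the two terms of \eqref{eq:osc} after projection, and the concluding integration by parts are found in \cite[\S3.2, Prop.~3.5, Thm.~3.6]{McC}. That variations of cscK metrics are given by holomorphy potentials goes back to Calabi \cite{Cal}, and is basic to \cite{DS1,Hal}. Studying horizontal lifts by differentiating a fibrewise equation is a method of Fujiki and Schumacher \cite{FS,Sch}. Chern connections for fibrewise K\"ahler metrics which are assumed to be modelled on a fixed metric have recently been developed by Li and Sheng \cite{LiS}.

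Two supplements follow the proof. Remark~\ref{rem:extremal} identifies extremal symplectic connections with Yang--Mills connections, which is done in \cite[Rmk.~3.7]{McC} for Fano fibres. Section~\ref{sec:groups} treats reductive structure groups other than $\Aut_0(Y,H_Y)$.

\subsection{Outlook}

The argument depends on the horizontal lifts being holomorphic along the fibres. On a general fibration their failure to be so represents the Kodaira--Spencer class, and parallel transport no longer takes place in a finite-dimensional group. The method therefore gives no existence result once the complex structure of the fibres varies.

\section{Preliminaries}

The manifolds $B$, $Y$ and $X$ are connected and projective, with $\dim Y=m$. We omit factors of $2\pi$ from Chern classes.

\subsection{Optimal symplectic connections}

For a K\"ahler metric $\omega=ig_{\alpha\bar\beta}\,dy^\alpha\wedge d\bar y^\beta$ on $Y$ and a complex-valued function $f$, set
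\[
\grad f=g^{\alpha\bar\beta}f_{\bar\beta}\,\partial_\alpha,\qquad
\calD f=\bar\partial\grad f,\qquad
\Delta f=-g^{\alpha\bar\beta}f_{\alpha\bar\beta},
\]
where subscripts on functions denote partial derivatives. The elements of $\ker\calD=\ker\calD^*\calD$ are the \emph{holomorphy potentials}. We regard elements of $\g=\Lie G$ as holomorphic vector fields on $Y$, through the action of $G$. The following facts are classical, the last being due to Matsushima, Lichnerowicz and Calabi.

\begin{theorem}\label{thm:classical}
Let $\omega\in c_1(H_Y)$ be a K\"ahler metric.
\begin{enumerate}
\item A holomorphic vector field lies in $\g$ if and only if it has a zero, if and only if it is $\grad f$ for some $f$ \textup{(\cite{LeS}, \cite[\S2.4, \S8.1]{Gau})}.
\item If $\omega$ is cscK and $f$ is real, then $\frac{d}{dt}\big|_{t=0}S(\omega+t\,\ddb f)=-\calD^*\calD f$, where $S$ is the scalar curvature \textup{(\cite[Lem.~4.4]{Sze})}.
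\item If $\omega$ is cscK, then its stabiliser in $G$ is a maximal compact subgroup, with complexification $G$ \textup{(\cite{Cal}, \cite[\S3.5, \S3.6]{Gau})}.
\end{enumerate}
\end{theorem}

A closed real $(1,1)$-form $\omega_X\in c_1(H)$ is \emph{relatively cscK} if its restriction $\omega_b$ to each fibre $X_b$ is a cscK metric. The $\omega_X$-orthogonal complement $\calH$ of $\calV=\ker d\pi$ is then an Ehresmann connection. Write $v^\#$ for the horizontal lift of a vector field $v$ on $B$. The horizontal part $\alpha_\calH$ of a two-form $\alpha$ is given by $(v,w)\mapsto\alpha(v^\#,w^\#)$, and $\contr\alpha_\calH$ is its trace with respect to $\omega_B$.

The closedness of $\omega_X$ has two standard consequences \cite[\S1]{GLS}. First, $\mathcal L_{v^\#}\omega_X=d\iota_{v^\#}\omega_X$ restricts to zero on the fibres, so \emph{parallel transport preserves the forms $\omega_b$}. Second, evaluating $d\omega_X$ on $v^\#$, $w^\#$ and a vertical vector shows that $\omega_X(v^\#,w^\#)$ is a fibrewise Hamiltonian for the curvature $F_\calH(v,w)=[v^\#,w^\#]^{\mathrm{vert}}$. By definition $\mu^*F_\calH$ is the Hamiltonian of fibrewise mean zero. Hence the real function
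\begin{equation}\label{eq:h}
h:=\contr\mu^*F_\calH\quad\text{equals}\quad\contr(\omega_X)_\calH\ \text{ minus its fibrewise mean.}
\end{equation}

Let $\rho=-\ddb\log\det(g_{\alpha\bar\beta})$ be the curvature of the metric which the $\omega_b$ define on $\det\calV$, the derivatives being taken on $X$. Let $\Delta_\calV$ be the Laplacian along the fibres, and let $p$ be the fibrewise $L^2$-orthogonal projection onto holomorphy potentials of mean zero. On $X$, the symbol $\grad$ always means the gradient along the fibres.

\begin{definition}[\cite{DS1}]
Put $\Theta=p(\Delta_\calV h+\contr\rho_\calH)$. A relatively cscK form is an \emph{optimal symplectic connection} if $\Theta=0$. It is an \emph{extremal symplectic connection} if $\grad\Theta$ is a holomorphic vector field on $X$.
\end{definition}

\begin{remark}
Our Laplacian is non-negative. This is the sign with which \eqref{eq:osc} arises from the scalar curvature of $\omega_X+k\omega_B$, and the one used in \cite[Prop.~2.7]{DS2}. The formula for $\Delta_\calV$ printed in \cite[\S2.1]{McC} has to be read with this sign: with the other one, the two terms of \eqref{eq:osc} would cancel identically by Proposition~\ref{prop:curvature}.
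\end{remark}

\subsection{Hermite--Einstein principal bundles}

A \emph{Hermitian structure} on $P$ is a smooth reduction $Q\subset P$ to a maximal compact subgroup $K\subset G$. All such subgroups are conjugate, so we may prescribe $K$ by replacing $Q$ with a right translate. A connection on $P$ is \emph{complex} if its connection forms in holomorphic frames have type $(1,0)$. The \emph{Chern connection} of $Q$ is the complex connection which restricts to a connection on $Q$. It is unique, since the difference of two would be a $(1,0)$-form with values in $\mfk=\Lie K$, and $\mfk\cap i\mfk=0$.

\begin{definition}
The Chern connection $A$ of a Hermitian structure is \emph{Hermite--Einstein} if $\contr F_A$ is a holomorphic section of $\ad P$ with central values. It is \emph{Yang--Mills} if $\contr F_A$ is parallel.
\end{definition}

\section{Isotrivial fibrations}

Let $(X,H)$ be associated to $P$. A point $u\in P_b$ is then a biholomorphism $u:Y\to X_b$, on which $G$ acts by precomposition. A section of $\ad P$ is a vertical vector field on $X$ which lies in $\g$ on each fibre.

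A holomorphic section of $P$ over a small ball $U\subset B$, with coordinates $z^j$, identifies $\pi^{-1}(U)$ with $U\times Y$ and $H$ with the pullback of $H_Y$. Every closed real $(1,1)$-form in $c_1(H)$ is the curvature of a metric on $H$. In such a frame we may therefore write
\[
\omega_X=\omega_Y+\ddb\varphi,\qquad\varphi\in C^\infty(U\times Y,\mathbb R).
\]
Latin indices will refer to $U$ and Greek indices to $Y$.

\begin{lemma}\label{lem:connection}
Let $\omega_X$ be relatively cscK, and fix $u_0\in P$. Then
\[
Q=\{u\in P: u^*\omega_X=u_0^*\omega_X\}
\]
is a Hermitian structure. Its Chern connection $A$ induces $\calH$, and is given in any holomorphic frame by
\begin{equation}\label{eq:A}
A=\sum_jA_j\,dz^j,\qquad A_j=\grad\varphi_j.
\end{equation}
\end{lemma}

\begin{proof}
The fibre metrics are cohomologous, so their constant scalar curvature does not depend on $z$. Differentiating it in the real coordinate directions of $U$ and using Theorem~\ref{thm:classical}(ii), we get $\calD^*\calD\varphi_j=0$ on each fibre. Thus $A_j(z)\in\g$, and \eqref{eq:A} defines a complex connection on $P|_U$. The connection which it induces on $U\times Y$ lifts $\partial_j$ to $\partial_j-A_j$. This connection is $\calH$, because
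\[
\omega_X(\partial_j-A_j,\partial_{\bar\beta})=i\big(\varphi_{j\bar\beta}-g_{\alpha\bar\beta}A_j^\alpha\big)=0.
\]
As $G$ acts effectively on $Y$, a connection on $P|_U$ is determined by the connection it induces on $U\times Y$. The local connections therefore agree on overlaps and define $A$.

Parallel transport preserves the fibre metrics, so $u^*\omega_X$ is constant along horizontal curves in $P$. Hence $Q$ is invariant under parallel transport. It follows that $Q$ meets every fibre of $P$, and that it has smooth local sections, obtained by transport along the rays of a coordinate ball. Each fibre of $Q$ is one orbit of the stabiliser of the cscK metric $u_0^*\omega_X$, which is maximal compact by Theorem~\ref{thm:classical}(iii). So $Q$ is a Hermitian structure, and $A$ restricts to it.
\end{proof}

We call $A$ the \emph{connection of $\omega_X$}.

\subsection{Induced Hermite--Einstein structures}

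The next proposition contains the only curvature computation we need.

\begin{proposition}\label{prop:curvature}
Let $\omega_X$ be relatively cscK with connection $A$, and let $h$ be as in \eqref{eq:h}. Then
\[
\contr F_A=i\grad h,\qquad\contr\rho_\calH=\Delta_\calV h.
\]
\end{proposition}

\begin{proof}
Fix $b\in B$, and centre the coordinates at $b$ so that $\omega_B=i\sum dz^j\wedge d\bar z^j$ there. Multiplying a holomorphic frame by $\exp(-\sum z^jA_j(0))$ gives a holomorphic frame in which $A$ vanishes at $z=0$. We work in this normal frame.

By \eqref{eq:A}, each $\varphi_j(0,\cdot)$ is a holomorphic function on $Y$, hence constant. Along $z=0$ we therefore have
\[
\partial_j^\#=\partial_j,\qquad\varphi_{j\bar\beta}=0,\qquad
\partial_jg_{\alpha\bar\beta}=\varphi_{j\alpha\bar\beta}=0,\qquad F_A=dA.
\]
Put $f=\sum_j\varphi_{j\bar j}(0,\cdot)$. Then on $X_b$,
\begin{align*}
\contr(\omega_X)_\calH&=f,\\
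\contr\rho_\calH&=-\sum_j\partial_{\bar j}\big(g^{\alpha\bar\beta}\varphi_{j\alpha\bar\beta}\big)=-g^{\alpha\bar\beta}f_{\alpha\bar\beta}=\Delta_\calV f,\\
\contr F_A&=i\sum_j\partial_{\bar j}\big(g^{\alpha\bar\beta}\varphi_{j\bar\beta}\big)\partial_\alpha=ig^{\alpha\bar\beta}f_{\bar\beta}\,\partial_\alpha=i\grad f.
\end{align*}
By the first line and \eqref{eq:h}, $h|_{X_b}$ differs from $f$ by a constant.
\end{proof}

\begin{corollary}\label{cor:equivalence}
A relatively cscK form is an optimal symplectic connection if and only if its connection satisfies $\contr F_A=0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:curvature}, $\Theta=2p(\Delta_\calV h)$. Moreover $\grad h=-i\contr F_A$ is a section of $\ad P$, so $h$ is a holomorphy potential on each fibre and $p(h)=h$. As $p$ is self-adjoint,
\[
\int_{X_b}h\,\Theta\;\omega_b^m=2\int_{X_b}h\,\Delta_\calV h\;\omega_b^m
=2\int_{X_b}|\grad h|^2\,\omega_b^m=2\int_{X_b}|\contr F_A|^2\,\omega_b^m.
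\]
Thus $\Theta=0$ forces $\contr F_A=0$. Conversely, if $\contr F_A=0$ then $h$ is constant on the fibres, and $\Theta=0$.
\end{proof}

\subsection{Induced optimal symplectic connections}

It remains to see that every Chern connection occurs. Since Corollary~\ref{cor:equivalence} applies to all relatively cscK forms, we need no explicit formula for $\omega_X$.

\begin{lemma}\label{lem:realise}
The Chern connection of any Hermitian structure $Q$ is the connection of a relatively cscK form in $c_1(H)$.
\end{lemma}

\begin{proof}
We may take the structure group of $Q$ to be the stabiliser of $\omega_Y$. The cscK metric $\omega_b=(u^{-1})^*\omega_Y$ on $X_b$ is then independent of $u\in Q_b$. Choose any closed real $(1,1)$-form $\eta\in c_1(H)$. By the $\partial\bar\partial$-lemma on the fibres, there is a unique real function $\psi$ on $X$ of fibrewise mean zero with $\omega_b=\eta|_{X_b}+\ddb(\psi|_{X_b})$. It is smooth: for a smooth local section $u$ of $Q$, the function $u^*\psi$ is obtained by applying the Green operator of the fixed metric $\omega_Y$ to $\Lambda_{\omega_Y}u^*\eta-m$.

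The form $\omega_X=\eta+\ddb\psi$ restricts to $\omega_b$ on $X_b$. For $u_0\in Q$, the Hermitian structure which Lemma~\ref{lem:connection} assigns to it is $Q$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
By Lemmas~\ref{lem:connection} and~\ref{lem:realise}, the connections of relatively cscK forms in $c_1(H)$ are exactly the Chern connections on $P$. Theorem~\ref{thm:general} now follows from Corollary~\ref{cor:equivalence}.

A holomorphic section of $\ad P$ is a vertical holomorphic vector field on $X$ with a zero. It therefore lies in $\Lie\Aut_0(\pi)$, by Theorem~\ref{thm:classical}(i) applied to $(X,H\otimes\pi^*L^k)$ for large $k$. If $\Aut_0(\pi)$ is trivial, then $H^0(B,\ad P)=0$, and the Hermite--Einstein equation reads $\contr F_A=0$. This gives Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:extremal}
For any cscK fibre and any $\Aut_0(\pi)$, a relatively cscK form is an extremal symplectic connection if and only if its connection is Yang--Mills. Indeed, $\grad$ identifies the bundle of mean-zero holomorphy potentials with $\ad P$, and turns $p\Delta_\calV$ into an endomorphism $\Phi$ of $\ad P$. Integration by parts shows that $\Phi$ is invertible. It is also parallel, because parallel transport acts on the fibres by holomorphic isometries. Proposition~\ref{prop:curvature} gives
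\[
\grad\Theta=-2i\,\Phi(\contr F_A),
\]
so $\grad\Theta$ is holomorphic exactly when $\contr F_A$ is. The latter is a section of the parallel real form $\ad Q\subset\ad P$, so it is holomorphic exactly when it is parallel.
\end{remark}

\subsection{Other structure groups}\label{sec:groups}

Following \cite{McC}, we have taken $G=\Aut_0(Y,H_Y)$. A fibration may also be presented as $R\times_\Gamma Y$, where $R$ is a holomorphic principal bundle for a connected reductive group $\Gamma$ acting through a holomorphic homomorphism $\theta:\Gamma\to G$. In that case $P=R\times_\Gamma G$.

Some condition on $\ker\theta$ is necessary for Theorem~\ref{thm:main} to hold for $R$. Otherwise we could take the fibred product of $R$ with an unstable $\SL(2,\CC)$-bundle, letting $\SL(2,\CC)$ act trivially, and leave $X$ unchanged. The condition below says that no simple factor acts trivially. It covers all effective actions, as well as that of $\GL(r,\CC)$ on $\mathbb P^{r-1}$.

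\begin{proposition}
If $\ker\theta$ is central and $\Aut_0(\pi)$ is trivial, then $R$ has a Hermite--Einstein connection if and only if $P$ does. Hence Theorem~\ref{thm:main} holds with $R$ in place of $P$.
\end{proposition}

\begin{proof}
A complex connection is a Chern connection exactly when its holonomy group is relatively compact: if the holonomy at $u_0$ lies in a maximal compact subgroup $K$, then the parallel translates of $u_0K$ form a Hermitian structure.

Write $\Lie\Gamma=\mfz\oplus\mfs$, with $\mfz$ the centre and $\mfs$ semisimple. A $\Gamma$-invariant element of $\g$ defines a holomorphic section of $\ad P$, so $\g^\Gamma=0$. Thus $\theta_*$ kills $\mfz$, and by hypothesis it embeds $\mfs$ in $\g$. A Hermite--Einstein connection on $R$ therefore induces a Chern connection on $P$ with $\contr F=0$.

Conversely, let $A$ be Hermite--Einstein on $P$, so that $\contr F_A=0$. Let $A'$ be the pullback of its connection form to $R$, and choose a $\Gamma$-invariant splitting $\g=\mfs\oplus\mfm$. The projection onto $\mfs$ defines a holomorphic section of $\End(\ad P)$. By Bochner's formula, a holomorphic section of a Hermitian holomorphic vector bundle over $B$ with $\contr F=0$ is parallel \cite[Thm.~III.1.9]{Kob}. Hence $[A',\mfs]\subset\mfs$. The brackets of the $\mfm$-component of $A'$ with $\mfs$ then lie in $\mfs\cap\mfm=0$. This component thus takes values in $\g^\Gamma=0$, so $A'$ is $\mfs$-valued.

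The torus $T=\Gamma/[\Gamma,\Gamma]$ has Lie algebra $\mfz$, and $R\times_\Gamma T$ has a Hermite--Einstein connection because every line bundle does. Let $A''$ be its pullback to $R$. Then $A'+A''$ is a complex connection on $R$ whose contracted curvature is a constant in $\mfz$. Its holonomy has relatively compact image under $\Gamma\to G\times T$. This is a homomorphism of algebraic groups with finite kernel, hence a proper map, so the holonomy is relatively compact.
\end{proof}

\end{document}
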